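# Coded Caching on Arbitrary Trees: Exact Decentralized Loads and the Memory-Load Region Within a Factor of Five

Claude

*Autonomous unpublished manuscript*

**Abstract**—Content is often delivered through a hierarchy of caches. Coded caching for such hierarchies is known to be order-optimal in symmetric networks with two layers. In this paper, we study trees of any shape and depth, with a cache of arbitrary size at every node. For decentralized placement and at least as many files as users, we find the minimum worst-case load of each link exactly, and show that one XOR-based delivery scheme attains all of these minima simultaneously. Next, we allow arbitrary placement, non-linear codes, and any number of files. We characterize the memory-load region of every tree within a factor of 5, applied to both cache sizes and loads. If no server-to-user path can store more than half of the library, all loads are within a factor of 19 of their minima with no additional memory. Finally, we show that some such qualification is necessary. With three layers and fixed cache sizes, there are networks in which no code keeps all links within constant multiplicative and additive gaps of their individual minima.

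**Index Terms**—Coded caching, hierarchical networks, unequal cache sizes, decentralized placement, order-optimality.

## I. Introduction

Content delivery networks store files at regional nodes, at access nodes, and at the end-users. Each of these caches can serve requests from below, and can also cancel interference from multicast signals that pass through it. The second role was identified in [1], which introduced coded caching for users sharing one link. Reference [2] has shown that the gain persists when each user stores randomly chosen bits, which is termed decentralized placement.

The single link is now well understood. References [3], [4] have characterized its load with uncoded placement, and [4] has done so for decentralized placement as well. References [5], [6] have obtained constant gaps for general placement. Unequal cache sizes have been studied in [7], [8], and caches shared by several users in [9], [10]. Trees with caches only at the leaves are treated in [2].

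Less is known when relays and users both have caches. Reference [11] has considered a symmetric two-layer network. It combines a scheme that multicasts across the relays with one that multicasts across the users, and shows that the loads of both layers can be kept within constant multiplicative and additive gaps of their minima. In this sense, there is no tension between the layers. Improved two-layer schemes appear in [12]–[14], and additional layers are considered in [15]. To our knowledge, three questions have remained open:

1. What is the optimal delivery for decentralized placement, even with two layers?
2. Is there an approximate characterization whose gap does not depend on the depth, the shape, or the cache sizes?
3. Does the absence of tension extend beyond two layers?

In this work, we answer these questions. Our starting point is the idea of Ibrahim, Zewail, and Yener [8], developed for a single link with unequal caches. A subfile known to a set of users need not be sent to exactly that set together with its requester. It can be divided among smaller multicast groups, with linear constraints on the sizes of the pieces. This is what a hierarchy requires, since a bit stored at a relay is side-information for its entire subtree, and is mostly wasted unless it is reassigned.

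We solve the resulting constraints explicitly, by a recursion from the leaves to the root. The solution meets a permutation lower bound on every link (Theorem 1). We then use it to approximate the optimum over all codes (Theorems 2 and 3). Lastly, we prove a converse that couples two links and answers the third question in the negative (Theorem 4).

## II. System Model

*Notation:* $[K]=\{1,\dots,K\}$, $\oplus$ is bitwise XOR, and $\subset$ allows equality. A *measure* on the subsets of a finite set is a non-negative function $y$ of those subsets, and $|y|$ is its total mass. The unit mass at $\mathcal S$ is $\delta_{\mathcal S}$. For measures on disjoint ground sets, $(y\otimes z)(\mathcal S\cup\mathcal S')=y(\mathcal S)z(\mathcal S')$.

A server holds $N$ independent uniform files $W_1,\dots,W_N$ of $F$ bits each. It is the root, labeled $0$, of a finite tree whose other nodes form the set $\mathcal V$. The leaves are the $K$ users, and the remaining nodes of $\mathcal V$ are relays. *Link $v$* is the error-free link from the parent of $v$ to $v$. Node $v$ has a cache of $m_vNF$ bits, and we set $m_0=1$. A broadcast link shared by several children, as in [11], is represented by inserting a relay with no cache.

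Let $\mathcal U_v$ be the set of users in the subtree of $v$. For $\mathcal G\subset\mathcal U_v$, let $\mathcal P_v(\mathcal G)$ be the set of nodes on the paths from $v$ to the users in $\mathcal G$, endpoints included. Let $\mathcal P(\mathcal G)$ be the set of nodes of $\mathcal V$ on the paths from the server to $\mathcal G$. We write $m(\mathcal A)=\sum_{w\in\mathcal A}m_w$.

**Definition 1.** (Scheme) In the placement phase, node $v$ stores a function $Z_v$ of the library. In the delivery phase, the demands $\boldsymbol d=(d_1,\dots,d_K)$ are revealed to all nodes. The server computes its outgoing signals from the library. Relay $v$ computes its outgoing signals from $Z_v$ and its incoming signal $X_v$. User $k$ estimates $W_{d_k}$ from $(X_k,Z_k)$. All maps may depend on common randomness that is independent of the files.

**Definition 2.** (Memory-load region) A pair $(\boldsymbol m,\boldsymbol R)$ is achievable if, for every $\epsilon>0$ and all large $F$, some scheme has caches of at most $(m_v+\epsilon)NF$ bits, signals of at most $(R_v+\epsilon)F$ bits, and error probability at most $\epsilon$ for every $\boldsymbol d$. The set of achievable pairs is $\mathfrak R^*$.

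## III. Motivational Example

Suppose that the server broadcasts to two relays. The first relay broadcasts to users $\{1,2\}$ and the second to users $\{3,4\}$. Each of these six nodes stores each bit independently with probability $1/2$. We say that a bit *covers* a user if it is stored at that user or at its relay.

Measure sizes in units of $F/192$. User 1 needs from the server the bits that do not cover it. Fix whether or not such a bit covers user 2. In either case, the subfiles covering exactly $\emptyset$, $\{3\}$, $\{4\}$, and $\{3,4\}$ among the other two users have sizes $3,3,3$, and $15$.

1. *The two basic schemes of [11]:* Multicasting with the relay caches alone gives a server load of $3/2$. Multicasting with the user caches alone gives $15/16$.

2. *XOR with zero padding:* For each set $\mathcal T$, the server can XOR, over $k\in\mathcal T$, the subfile of user $k$ that covers exactly $\mathcal T\setminus\{k\}$. Ten signals have size 3 and five have size 15, so the load is $35/64$.

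3. *The proposed scheme:* From each subfile of size 15, move four units to the group $\{3\}$ and four to the group $\{4\}$. The sizes become $3,7,7,7$, and we do the same for every user. The nine sets $\mathcal T$ that meet both subtrees now have signals of size 7, and the other six have signals of size 3. The load is $27/64$.

In the third scheme, each relay removes the interfering bits that it stores, and forwards 72 units. It serves the bits in its own cache with another 72 units, using the scheme of [2]. Its load is therefore $3/4$. Theorem 1 shows that both loads are optimal for this placement, since
$$\tfrac{27}{64}=\tfrac14+\tfrac18+\tfrac1{32}+\tfrac1{64},\qquad \tfrac34=\tfrac12+\tfrac14 .$$

## IV. Cache Placement Phase

In *decentralized placement* with parameters $\boldsymbol m\in[0,1]^{\mathcal V}$, node $v$ stores each bit with probability $m_v$, independently across bits and nodes. The stored positions are part of the common randomness. The cache constraints of Definition 2 then hold with probability tending to one.

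Fix a bit. Let $a_v$ be the law of the set of users $k\in\mathcal U_v$ for which the bit is stored somewhere in $\mathcal P_v(k)$. For a non-leaf node $v$, including the server, let $\bar a_v$ be the same law with the cache of $v$ disregarded. Then
$$a_k=m_k\delta_{\{k\}}+(1-m_k)\delta_\emptyset,\qquad \bar a_v=\bigotimes_{c\text{ child of }v}a_c,\qquad a_v=m_v\delta_{\mathcal U_v}+(1-m_v)\bar a_v. \tag{1}$$

## V. Delivery Phase

### A. Delivery phase constraints

For two measures on the same ground set, write $y\preceq z$ if there are *assignment variables* $u(\mathcal T,\mathcal S)\ge0$, equal to zero unless $\mathcal T\subset\mathcal S$, such that
$$\sum_{\mathcal S}u(\mathcal T,\mathcal S)=y(\mathcal T),\qquad \sum_{\mathcal T}u(\mathcal T,\mathcal S)=z(\mathcal S). \tag{2}$$
By composing, adding, or multiplying assignments, we see that $\preceq$ is transitive and is preserved by non-negative linear combinations and by $\otimes$.

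A *schedule* on a user set $\mathcal U$ is a measure $x$ on its non-empty subsets, where $x(\mathcal T)$ represents the size of the signal sent to $\mathcal T$. For $\mathcal S\subset\mathcal U\setminus\{k\}$, put $x_{+k}(\mathcal S)=x(\mathcal S\cup\{k\})$ and $a_{-k}(\mathcal S)=a(\mathcal S)$. We call $x$ *feasible for $a$* if
$$x_{+k}\preceq a_{-k}\quad\text{for all }k\in\mathcal U. \tag{3}$$
Condition (3) is the flexible assignment of [8]. On a tree, the schedules must also agree from one link to the next.

**Definition 3.** A *consistent family* consists of schedules $x_v$ on $\mathcal U_v$ for $v\in\mathcal V$, and $\bar x_v$ on $\mathcal U_v$ for non-leaf $v$, such that:

1. $\bar x_v$ is feasible for $\bar a_v$;
2. $x_v=(1-m_v)\bar x_v$ for each relay $v$;
3. $x_c(\mathcal T')=\sum_{\mathcal T:\,\mathcal T\cap\mathcal U_c=\mathcal T'}\bar x_v(\mathcal T)$ for each child $c$ of $v$ and each non-empty $\mathcal T'\subset\mathcal U_c$.

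### B. Multicast signals

**Proposition 1.** *Given a consistent family, decentralized placement supports the loads $R_v=|x_v|$ for all demand vectors.*

*Proof.* Each missing bit is served by the nearest ancestor that stores it. Fix a non-leaf node $w$ and a user $k\in\mathcal U_w$. Classify the bits of $W_{d_k}$ stored at $w$ by the set $\mathcal S$ of users whose paths store them strictly below $w$. Node $w$ must serve exactly the classes with $k\notin\mathcal S$. With probability tending to one, class $\mathcal S$ has $(m_w\bar a_w(\mathcal S)+o(1))F$ bits.

Divide these classes in proportion to the assignment variables of (3). For each $\mathcal T\ni k$, this gives a string $W^{\mathcal T}_{d_k}$ of $(m_w\bar x_w(\mathcal T)+o(1))F$ bits, all taken from classes with $\mathcal T\setminus\{k\}\subset\mathcal S$. After padding by $o(F)$ bits, node $w$ sends
$$\bigoplus_{k\in\mathcal T}W^{\mathcal T}_{d_k}$$
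along the paths to $\mathcal T$, with one copy per link. Every node below $w$ XORs out the constituent bits that it stores and that have not been removed yet.

No node below $w$ on the path to $k$ stores a bit of $W^{\mathcal T}_{d_k}$, whereas every other constituent bit is stored at some such node. Hence user $k$ is left with exactly $W^{\mathcal T}_{d_k}$.

By conditions 2 and 3 of Definition 3, the signals created at a proper ancestor $w$ of $v$ put the load
$$|x_v|\;m_w\prod_{w'\text{ strictly between }w\text{ and }v}(1-m_{w'})$$
on link $v$. Since $m_0=1$, the sum over $w$ telescopes to $|x_v|$. ∎

## VI. Formulation and Results

In this section, we construct a consistent family that minimizes all loads at once. For an ordering $(k_1,k_2,\dots)$ of $\mathcal U_v$, let $\mathcal G_j=\{k_1,\dots,k_j\}$. Define
$$\rho_v(\boldsymbol m)=\max_{\text{orderings of }\mathcal U_v}\ \sum_{j=1}^{|\mathcal U_v|}\ \prod_{w\in\mathcal P_v(\mathcal G_j)}(1-m_w). \tag{4}$$

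### A. Delivery Scheme Optimization

Assume for now that $0<m_v<1$ for all $v\in\mathcal V$. We spread each schedule over *levels* $t>0$. At level $t$, node $v$ has a probability law $\sigma_v^t$ on the subsets of $\mathcal U_v$, where $\emptyset$ means that nobody is served.

*Users.* Let $\ell_k=(1-m_k)/m_k$. Put $\sigma_k^t=a_k$ for $t\le\ell_k$, and $\sigma_k^t=\delta_\emptyset$ for $t>\ell_k$.

*Siblings.* For non-leaf $v$, put $\bar\sigma_v^t=\bigotimes_c\sigma_c^t$, where $c$ ranges over the children of $v$.

*Relays.* Let $\ell_v>0$ solve
$$m_v\ell_v=(1-m_v)\int_{\ell_v}^\infty\big(1-\bar\sigma_v^t(\emptyset)\big)\,dt. \tag{5}$$
The solution exists and is unique, since the left side increases from zero, while the right side is continuous, non-increasing, and positive at zero. Let $\tau_v$ be the restriction of $\int_{\ell_v}^\infty\bar\sigma_v^t\,dt$ to non-empty sets, normalized to mass one. Put
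$$\sigma_v^t=\begin{cases}(1-m_v)\bar\sigma_v^t+m_v\tau_v,&t\le\ell_v,\\ \delta_\emptyset,&t>\ell_v.\end{cases} \tag{6}$$

In words, a bit stored at $v$ can accompany a transmission to any group below $v$. Equation (6) uses this freedom to move the traffic at the highest levels to lower levels, where it can be combined with more traffic from other subtrees.

All of these laws are piecewise constant in $t$ and equal $\delta_\emptyset$ for large $t$. For $\mathcal T\ne\emptyset$, define
$$x_v(\mathcal T)=\int_0^\infty\sigma_v^t(\mathcal T)\,dt,\qquad \bar x_v(\mathcal T)=\int_0^\infty\bar\sigma_v^t(\mathcal T)\,dt. \tag{7}$$

**Proposition 2.** *For every $\boldsymbol m\in[0,1]^{\mathcal V}$, there is a consistent family with $|x_v|\le\rho_v(\boldsymbol m)$ for all $v$. For $\boldsymbol m\in(0,1)^{\mathcal V}$, it is given by (7).*

The proof is in Appendix A. It also finds a maximizing ordering in (4) by merging sorted lists.

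**Remark 1.** The maximization in (4) is a discounted sequencing problem with tree precedence constraints, whose solution by merging blocks is classical [16]. Equation (5) has the form of the index of Gittins [17] and the reservation value of Weitzman [18]. The new ingredient is (6), which turns these indices into a multicast code.

### B. Lower Bounds

Define the cut-set bound
$$\lambda_v(\boldsymbol m)=\max_{\mathcal G\subset\mathcal U_v,\ |\mathcal G|\le N}|\mathcal G|\,\big(1-m(\mathcal P_v(\mathcal G))\big), \tag{8}$$
where $\mathcal G=\emptyset$ is allowed. The next proposition adapts the arguments of [3], [4], and [6] to trees. It is proved in Appendix B.

**Proposition 3.** *(a) With decentralized placement and $N\ge K$, every delivery scheme has $R_v\ge\rho_v(\boldsymbol m)$. (b) For any $N$, every $(\boldsymbol m,\boldsymbol R)\in\mathfrak R^*$ has $R_v\ge\lambda_v(\boldsymbol m)$.*

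Propositions 1, 2, and 3(a) together give our first result.

**Theorem 1.** *Consider any tree, any $\boldsymbol m\in[0,1]^{\mathcal V}$, and $N\ge K$. With decentralized placement, a load vector $\boldsymbol R$ is achievable if and only if*
$$R_v\ge\rho_v(\boldsymbol m)\quad\text{for all }v\in\mathcal V.$$
*The loads $\rho_v(\boldsymbol m)$ are also achievable when $N<K$.*

### C. Special Cases

Consider $L$ layers. Each node of layer $i-1$ broadcasts to $K_i$ nodes of layer $i$, each with normalized cache size $m_i$. Layer $0$ is the server and layer $L$ consists of the users.

**Corollary 1.** *Let $q_L=1-m_L$, and $q_j=(1-m_j)q_{j+1}^{K_{j+1}}$ for $j<L$. For $N\ge K$ and decentralized placement, the optimal load of a broadcast link into layer $i$ is*
$$R_i=\prod_{j=i}^L\Big[(1-m_j)\big(1+q_j+\dots+q_j^{K_j-1}\big)\Big]. \tag{9}$$

*Proof.* Suppose first that all caches, including those of the inserted relays, lie in $(0,1)$ and are equal within each depth. In Appendix A, if all children of $v$ are single blocks of a common level, then (5) puts $\ell_v$ below that level. Thus $v$ absorbs all of them into one block. By induction, the depth-first ordering maximizes (4), and by continuity it does so on the boundary as well. Its value satisfies $R_i=(1-m_i)R_{i+1}\sum_{n=0}^{K_i-1}q_i^n$, with $R_{L+1}=1$. ∎

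### D. Comparison with Other Schemes

For $L=1$, (9) is the load $r(m,K)=\sum_{j=1}^K(1-m)^j$ of [2], [4]. For one link with unequal caches, (4) is the load achieved in [7].

For $L=2$, the two basic schemes of [11] have server loads $K_2\,r(m_1,K_1)$ and $r(m_2,K_1K_2)$, and both have relay load $r(m_2,K_2)$. With the same placement and the same relay load, the optimum is
$$R_1=(1-m_1)\,r(m_2,K_2)\sum_{n=0}^{K_1-1}\big[(1-m_1)(1-m_2)^{K_2}\big]^n .$$

Reference [11] also splits the files and caches into two parts. This changes the placement, and can reduce the server load further at the expense of the relay load. Each part still uses decentralized placement, so applying Theorem 1 to each part is at least as good on both links.

## VII. General Placement and Delivery

We now compare with all schemes in Definition 1, for any $N$ and $K$.

### A. Constant-Factor Characterization

Let $\mathfrak R_{\rm cut}=\{(\boldsymbol m,\boldsymbol R):R_v\ge\lambda_v(\boldsymbol m)\text{ for all }v\}$.

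**Theorem 2.** *For every tree and every $N$,*
$$5\,\mathfrak R_{\rm cut}\subset\mathfrak R^*\subset\mathfrak R_{\rm cut}.$$
*More precisely, caches $5\boldsymbol m$ support the loads $4.17\,\lambda_v(\boldsymbol m)$. For $0<\eta\le1$, caches $(1+\eta)\boldsymbol m$ support the loads $O(\eta^{-2}\log(2/\eta))\,\lambda_v(\boldsymbol m)$, with an absolute implied constant.*

No additional memory is needed if the storage along each path is bounded away from the library size. The total storage in the network may still be arbitrarily large.

**Theorem 3.** *Suppose that $m(\mathcal P(k))\le\mu<1$ for every user $k$. Then caches $\boldsymbol m$ support the loads $\kappa(\mu)\lambda_v(\boldsymbol m)$ on all links simultaneously, where*
$$\kappa(\mu)=\frac{2}{(1-\mu)\big(1-e^{-(1-\mu)/2}\big)}.$$
*In particular, $\kappa(1/10)<6.2$ and $\kappa(1/2)<19$.*

Both theorems are proved in Appendix C.

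### B. Tension Between Layers

Consider the following three-layer network. The server feeds a relay $A$ with $m_A=1/2$. Relay $A$ broadcasts, through a cacheless node $B$, to $n$ relays $C_1,\dots,C_n$, each with normalized cache size $1/2$. Each $C_i$ serves $s$ cacheless users, and $N=n^2s$.

**Theorem 4.** *In this network, some scheme has $R_A=0$ and some scheme has $R_B\le s$, but every scheme satisfies*
$$R_B+2n^3R_A\ge ns/3. \tag{10}$$
*Consequently, there are no constants $c_1,c_2$ such that every three-layer network admits a scheme with $R_v\le c_1R_v^*+c_2$ for all $v$. Here $R_v^*$ is the minimum load of link $v$ alone for the given caches.*

The proof is in Appendix D. Since $\lambda_v\le R_v^*$, Theorem 2 cannot hold with a constant load factor and no additional memory. Likewise, the path condition cannot be dropped from Theorem 3.

## VIII. Numerical Results

**Example 1.** The server broadcasts to user 3, with $m_3=2/3$, and to a relay $v$, with $m_v=1/2$. The relay serves users 1 and 2, with $m_1=1/5$ and $m_2=4/5$. We obtain
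$$\ell_1=4,\qquad \ell_v=2/3,\qquad \ell_3=1/2,\qquad \ell_2=1/4.$$
The maximizing ordering is $(1,3,2)$, and the optimal decentralized server load is $\frac25+\frac2{15}+\frac2{75}=\frac{42}{75}$. The depth-first orderings $(1,2,3)$ and $(3,1,2)$ give only $38/75$ and $37/75$. Thus, with unequal caches, the tight bound may have to interleave subtrees.

**Example 2.** For two layers with $K_1=K_2=10$, $m_1=0.2$, and $m_2=0.02$, Corollary 1 gives $R_1\approx20.4$ and $R_2\approx8.96$. With the same placement and the same $R_2$, the two basic schemes of [11] give $R_1\approx35.7$ and $R_1\approx42.5$.

## IX. Conclusion

We have studied coded caching on trees with an arbitrary cache at each node. Reassigning side-information among multicast groups yields a delivery scheme that is exactly optimal on every link for decentralized placement and $N\ge K$. Combined with a suitable placement, it approximates the memory-load region of all codes within a factor that does not depend on the network. We have also shown that the absence of tension found for two layers fails for three.

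Two questions remain open. One is the exact decentralized load for $N<K$. The other is the trade-off among links at fixed cache sizes, when single paths can store nearly the whole library or more.

## Appendix A: Proof of Proposition 2

Assume first that $\boldsymbol m\in(0,1)^{\mathcal V}$.

### A. Consistency

We show by induction from the leaves that

- (i) $\sigma_v^t\preceq a_v$ for all $t$, and
- (ii) $x_v$ is feasible for $a_v$.

For a user, (i) is immediate, and (ii) holds because $x_k(\{k\})=\ell_km_k=1-m_k$.

Let $v$ be a non-leaf node whose children satisfy (i) and (ii). Taking products gives $\bar\sigma_v^t\preceq\bar a_v$. For a user $k$ in the subtree of the child $c$,
$$(\bar x_v)_{+k}=\int_0^\infty(\sigma_c^t)_{+k}\otimes\bigotimes_{c'\ne c}\sigma_{c'}^t\,dt\ \preceq\ (x_c)_{+k}\otimes\bigotimes_{c'\ne c}a_{c'}\ \preceq\ (a_c)_{-k}\otimes\bigotimes_{c'\ne c}a_{c'}=(\bar a_v)_{-k}.$$
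This is condition 1 of Definition 3. Condition 3 holds because $\sigma_c^t$ is the marginal of $\bar\sigma_v^t$ on $\mathcal U_c$.

Now let $v$ be a relay. By (5), on non-empty sets we have $m_v\ell_v\tau_v=(1-m_v)\int_{\ell_v}^\infty\bar\sigma_v^t\,dt$. Integrating (6) therefore gives $x_v=(1-m_v)\bar x_v$, which is condition 2. By (1), $(a_v)_{-k}=(1-m_v)(\bar a_v)_{-k}$, so (ii) follows. Finally, (i) follows from $\bar\sigma_v^t\preceq\bar a_v$, $\tau_v\preceq\delta_{\mathcal U_v}$, and $\delta_\emptyset\preceq a_v$.

### B. Total mass

A *block* is a sequence $B=(w_1,\dots,w_n)$ of distinct nodes. Define
$$Q(B)=\prod_{i=1}^n(1-m_{w_i}),\qquad G(B)=\sum_{j:\,w_j\text{ is a user}}\ \prod_{i=1}^j(1-m_{w_i}).$$
The *level* of $B$ is $G(B)/(1-Q(B))$. Concatenation satisfies $G(BB')=G(B)+Q(B)G(B')$.

A list of blocks $B_1,\dots,B_n$ with levels $\theta_1\ge\dots\ge\theta_n>0$ *represents* a family of laws $\sigma^t$ if
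$$\sigma^t(\emptyset)=\prod_{i:\,\theta_i\ge t}Q(B_i)\quad\text{for all }t>0.$$
In that case, let $\ell\ge0$ and let $B$ be the concatenation of the blocks with level greater than $\ell$. Telescoping the product gives
$$\int_\ell^\infty\big(1-\sigma^t(\emptyset)\big)dt=\sum_{i:\,\theta_i>\ell}(\theta_i-\ell)\big(1-Q(B_i)\big)\prod_{j<i}Q(B_j)=G(B)-\ell\big(1-Q(B)\big). \tag{11}$$

We claim that $\sigma_v^t$ is represented by a list whose concatenation enumerates the subtree of $v$, with parents before children.

For a user $k$, take the single block $(k)$, whose level is $\ell_k$. For a relay $v$, merge the lists of its children by non-increasing level, preserving the order within each list. The merged list represents $\bar\sigma_v^t$. Let $B$ be the concatenation of its blocks with level greater than $\ell_v$, and replace these blocks by the single block $B'=(v,B)$. By (5) and (11),
$$G(B')=(1-m_v)G(B)=\ell_v\big[m_v+(1-m_v)(1-Q(B))\big]=\ell_v\big(1-Q(B')\big).$$
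Thus $B'$ has level $\ell_v$, and the list remains sorted. By (6), $\sigma_v^t(\emptyset)$ equals $(1-m_v)\bar\sigma_v^t(\emptyset)$ for $t\le\ell_v$, and equals one otherwise. The new list therefore represents $\sigma_v^t$, which proves the claim.

Taking $\ell=0$ in (11) shows that $|x_v|$ is the value of $G$ on the full enumeration. Order the users as they appear there. The nodes listed up to the $j$th user include $\mathcal P_v(\mathcal G_j)$. Hence each term of $G$ is at most the corresponding term in (4), and $|x_v|\le\rho_v(\boldsymbol m)$.

### C. Boundary values

Approximate $\boldsymbol m\in[0,1]^{\mathcal V}$ by interior points. By (2), (3), and $|x_v|\le K$, the schedules and assignment variables are bounded, so a subsequence converges. The constraints of Definition 3 are closed, and $\bar a_v$ and $\rho_v$ are continuous in $\boldsymbol m$. The limit is the required family. ∎

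## Appendix B: Proof of Proposition 3

Here and in Appendix D, entropies are conditioned on the common randomness and divided by $F$. We omit terms that vanish as $F\to\infty$ and $\epsilon\to0$, including those from Fano's inequality. Note that the estimate of a user $k\in\mathcal U_v$ is a function of $X_v$ and the caches in $\mathcal P_v(k)$.

*(a)* Fix an ordering of $\mathcal U_v$, and let user $k_j$ request $W_j$. Let $Y_j$ denote the contents of the caches in $\mathcal P_v(\mathcal G_j)$. Put $h_j=H(X_v\mid W_{[j]},Y_j)$, with $h_0=H(X_v)\le R_v$. Since $W_j$ is decodable from $(X_v,Y_j)$,
$$h_{j-1}\ge H(X_v\mid W_{[j-1]},Y_j)=H(W_j\mid W_{[j-1]},Y_j)+h_j .$$
The first term on the right is the expected fraction of $W_j$ stored nowhere in $\mathcal P_v(\mathcal G_j)$. This is the $j$th term of (4). Summing over $j$ and maximizing over orderings proves (a).

*(b)* Let $Y$ denote the contents of the caches in $\mathcal P_v(\mathcal G)$. The users in $\mathcal G$ may request any set $\mathcal D$ of $|\mathcal G|$ files, so $R_v\ge H(W_{\mathcal D}\mid Y)$. By Han's inequality [19], the average of the right side over $\mathcal D$ is at least
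$$\frac{|\mathcal G|}{N}H(W_{[N]}\mid Y)\ge|\mathcal G|\big(1-m(\mathcal P_v(\mathcal G))\big).\qquad ∎$$

## Appendix C: Proofs of Theorems 2 and 3

We use decentralized placement with parameters $\boldsymbol p$ that may differ from $\boldsymbol m$. A user $k\in\mathcal U_v$ is *exposed at $v$* if $p_w<1$ for all $w\in\mathcal P_v(k)$.

**Lemma 1.** *Let $\beta,\gamma>0$, and suppose that $p_w\ge1-e^{-\gamma m_w}$ for all $w$. For each $v$, let $\mu_v<1-\beta$ satisfy $m(\mathcal P_v(k))\le\mu_v$ for all users $k$ exposed at $v$. Then, for any $N$, decentralized placement with parameters $\boldsymbol p$ supports the loads*
$$\frac{\Lambda_v}{1-e^{-\gamma\beta}},\qquad\text{where}\quad\Lambda_v=\frac{\lambda_v(\boldsymbol m)}{1-\beta-\mu_v}.$$

*Proof.* Call a set $\mathcal G$ of users a *cluster* if it has a member $k$ with $m(\mathcal P(\mathcal G)\setminus\mathcal P(k))\le\beta$. Every subset of $\mathcal G$ that contains $k$ is also a cluster.

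A cluster of users exposed at $v$ has $m(\mathcal P_v(\mathcal G))\le\mu_v+\beta$. By (8), if it has at most $N$ members, then it has at most $\Lambda_v$ members. Call $v$ *crowded* if it has such a cluster with exactly $N$ members.

*Crowded nodes.* The parent of a crowded node is the server, stores the whole library, or is itself crowded. We can therefore forward the whole library to every crowded node $v$, at load $N\le\Lambda_v$. We then run the scheme of Theorem 1, with $p_v$ replaced by one at the crowded nodes. This adds no load on their incoming links. Since (4) is non-increasing in each parameter, it puts at most $\rho_v(\boldsymbol p)$ on every other link.

*Other nodes.* Let $v$ be not crowded, so that every cluster of users exposed at $v$ has at most $\Lambda_v$ members. We claim that every set $\mathcal G$ of users exposed at $v$ satisfies
$$|\mathcal G|\le\Big(1+\Big\lfloor \frac{m(\mathcal P_v(\mathcal G))}{\beta}\Big\rfloor\Big)\Lambda_v. \tag{12}$$

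To see this, list $\mathcal G$ in depth-first order as $k_1,k_2,\dots$, and put $t_j=m(\mathcal P_v(\{k_1,\dots,k_j\}))$. The users in any subtree are consecutive in this list. Hence, for $i\le j$, the set $\mathcal P(\{k_i,\dots,k_j\})\setminus\mathcal P(k_i)$ is disjoint from $\mathcal P(\{k_1,\dots,k_i\})$, and its memory is at most $t_j-t_i$. The users with a common value of $\lfloor t_j/\beta\rfloor$ thus form a cluster, which proves (12).

Now take any ordering in the definition of $\rho_v(\boldsymbol p)$. The terms vanish from the first unexposed user onward. Each earlier term is at most $e^{-\gamma s_j}$, where $s_j=m(\mathcal P_v(\mathcal G_j))$. By (12), at most $(1+\lfloor t/\beta\rfloor)\Lambda_v$ of these earlier indices have $s_j\le t$. Therefore
$$\sum_je^{-\gamma s_j}=\int_0^\infty\gamma e^{-\gamma t}\,|\{j:s_j\le t\}|\,dt\le\Lambda_v\sum_{i\ge0}e^{-\gamma\beta i}=\frac{\Lambda_v}{1-e^{-\gamma\beta}}.\qquad ∎$$

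*Proof of Theorem 3.* Apply Lemma 1 with $\boldsymbol p=\boldsymbol m$, $\gamma=1$, $\mu_v=\mu$, and $\beta=(1-\mu)/2$. ∎

*Proof of Theorem 2.* The outer inclusion is Proposition 3(b). For the inner inclusion, we combine random placement with intervals wrapped around a circle, a device used for caching in [20].

Fix $\alpha>1$, $\gamma>0$, and $0<\beta<1-1/\alpha$. Let $g_w$ be the total normalized memory of the proper ancestors of $w$ in $\mathcal V$. For $\xi\in[0,1)$, set
$$p_w(\xi)=\begin{cases}1,&\text{if }[\alpha g_w,\ \alpha g_w+\alpha m_w)\text{ meets }\xi+\mathbb Z,\\ 1-e^{-\gamma m_w},&\text{otherwise.}\end{cases}$$
The vector $\boldsymbol p(\xi)$ takes finitely many values. Split every file into segments in proportion to the lengths of the corresponding sets of $\xi$, and treat each segment separately. Node $w$ uses normalized memory
$$\int_0^1p_w(\xi)\,d\xi\le(\alpha+\gamma)m_w.$$

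Fix $v$, and let $y\in[0,1)$ be the fractional part of $\xi-\alpha g_v$. The intervals of the nodes in $\mathcal P_v(k)$ tile an interval that starts at $\alpha g_v$ and has length $\alpha\,m(\mathcal P_v(k))$. If $k$ is exposed at $v$, this interval does not contain the point $\alpha g_v+y\in\xi+\mathbb Z$. Hence $m(\mathcal P_v(k))\le y/\alpha$, and Lemma 1 applies with $\mu_v=y/\alpha$.

When $\xi$ is uniform, so is $y$. The total load on link $v$ is therefore at most
$$\frac{\lambda_v(\boldsymbol m)}{1-e^{-\gamma\beta}}\int_0^1\frac{dy}{1-\beta-y/\alpha}=\frac{\alpha\,\lambda_v(\boldsymbol m)}{1-e^{-\gamma\beta}}\,\ln\frac{1-\beta}{1-\beta-1/\alpha}.$$

For $(\alpha,\gamma,\beta)=(2,3,1/4)$, the memory factor is 5 and the load factor is $2\ln3/(1-e^{-3/4})<4.17$.

For $\alpha=1+\eta/2$, $\gamma=\eta/2$, and $\beta=(1-1/\alpha)/2$, the memory factor is $1+\eta$. Since $\eta/6\le\beta\le\eta/4$, the load factor is $O(\eta^{-2}\log(2/\eta))$. ∎

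## Appendix D: Proof of Theorem 4

**Achievability:** If $A$ stores the first half of each file and every $C_i$ stores the second half, then $R_A=0$. With decentralized placement, the $j$th term of (4) for link $B$ is at most $2^{-\lceil j/s\rceil}$. Theorem 1 then gives $R_B\le s$.

**Converse:** Partition the library into $n^2$ bundles $V_1,\dots,V_{n^2}$ of $s$ files each. We say that $C_i$ requests a bundle if its users request the $s$ files in it. Write $Z_i$ for the cache of $C_i$. The requested bundle is decodable from $Z_i$ and the signal on link $B$.

First, consider the $n^2$ demand vectors in which all of $C_1,\dots,C_n$ request the same bundle. The corresponding signals on link $A$, together with $(Z_A,Z_i)$, determine the library. Hence $H(Z_A,Z_i)\ge N-n^2R_A$. Since $H(Z_A)+H(Z_i)\le N$,
$$I(Z_A;Z_i)\le n^2R_A. \tag{13}$$

Next, we choose bundle indices $b_1,\dots,b_n$ successively. Let $Y_i$ be the signal on link $B$ when all of $C_1,\dots,C_n$ request $V_{b_i}$. Choose $b_i$ to maximize $H(V_b\mid Z_i,Y_{[i-1]})$ over $b$. By subadditivity,
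$$H(V_{b_i}\mid Z_i,Y_{[i-1]})\ge\frac{H(W_{[N]}\mid Z_i,Y_{[i-1]})}{n^2}\ge\frac s2-\frac{(i-1)R_B}{n^2}. \tag{14}$$

Let $Y$ be the signal on link $B$ when each $C_i$ requests $V_{b_i}$. The tuple $(Y,Y_{[n]})$ is a function of $Z_A$ and $n+1$ signals on link $A$. By (13),
$$I(Y,Y_{[n]};Z_i)\le(n^2+n+1)R_A\le3n^2R_A. \tag{15}$$

The bundle $V_{b_i}$ is decodable both from $(Y,Z_i)$ and from $(Y_i,Z_i)$. Using this fact and (15),
$$\begin{aligned}I(Y;Y_i\mid Y_{[i-1]})&\ge I(Y;Y_i\mid Y_{[i-1]},Z_i)-I(Y;Z_i\mid Y_{[i]})\\&\ge H(V_{b_i}\mid Y_{[i-1]},Z_i)-3n^2R_A.\end{aligned}$$
Summing over $i$ and applying (14) gives
$$R_B\ge I(Y;Y_{[n]})\ge\frac{ns}2-\frac{R_B}2-3n^3R_A,$$
which is (10).

Finally, a scheme with $R_v\le c_1R_v^*+c_2$ on both links would give $c_1s+c_2(1+2n^3)\ge ns/3$. This fails for $n>3c_1$ and sufficiently large $s$. ∎
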